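\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\con}{\leftrightarrow}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\kl}{\operatorname{kl}}

\title{An integral test for the dynamical stability\\ of the infinite cluster on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamical percolation, each edge is resampled at the times of its own Poisson process. We consider trees which have an infinite cluster at a fixed time, and ask whether they have one at all times. For spherically symmetric trees with arbitrary level-dependent edge probabilities we give a necessary and sufficient condition. Let $w_n$ be the expected number of vertices at level $n$ connected to the root. When the edge probabilities are bounded away from $1$, the condition is
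$$
\sum_{n\ge2}\frac1{n\sqrt{\log n}}\Bigl(\sum_{k\ge n}\frac1{w_k}\Bigr)^{1/2}<\infty,
$$
and if it fails, the exceptional times have Hausdorff dimension $1$. Peres, Schramm and Steif had located the transition on the scale $w_n\asymp n(\log n)^\alpha$. For general trees we prove a sufficient and a necessary condition which differ by a factor $(\log\log n)^{1+\eps}$ in the resistances, and we show that no exact criterion can be insensitive to bounded changes of the connection probabilities. Finally, for regularly growing $w_n$, the set of times in $[0,1]$ at which the root percolates a.s.\ has finitely many components if and only if $\sum w_n/n^3=\infty$. These results answer two questions of Peres, Schramm and Steif.
\end{abstract}

\section{Introduction}

Let $T$ be an infinite locally finite tree with root $\rho$ and $n$th level $T_n$. We use a vertex $v\ne\rho$ also as the name of the edge joining it to its parent $v^-$. In percolation on $T$, the edges are independent and $v$ is open with probability $p_v\in(0,1)$. Put
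$$
\pi(v):=\prod_{\rho<u\le v}p_u,\qquad
R(v):=\frac{1-p_v}{\pi(v)},\qquad
\tau(v):=\sum_{\rho<u\le v}(1-p_u),
$$
where $u$ runs over the path from $\rho$ to $v$. Regard $R(v)$ as the resistance of the edge $v$. Lyons \cite{Ly92} proved that if $\mathcal R$ is the effective resistance between $\rho$ and $\infty$, then
\begin{equation}\label{e:lyons}
\frac1{1+\mathcal R}\le\P(\rho\con\infty)\le\frac2{1+\mathcal R},
\end{equation}
and that the same holds with $T_n$ in place of $\infty$.

In the dynamical percolation $(\omega_t)_{t\in\R}$ of H\"aggstr\"om, Peres and Steif \cite{HPS}, the edges are resampled independently at rate $1$ and the process is stationary. Thus $\tau(v)$ is the rate at which an open path from $\rho$ to $v$ breaks. For trees with no infinite cluster at a fixed time, exact criteria for the existence of times with an infinite cluster are known \cite{HPS,PS,Kh}; see the survey \cite{St}. Our subject is the opposite question. Let
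$$
\NN:=\{t\in\R:\ \omega_t\text{ has no infinite cluster}\}.
$$
If $T$ percolates at a fixed time, can $\NN$ be nonempty? Lyons \cite{Ly00} pointed out that no reasonable necessary and sufficient condition was known.

The best previous result that we know of is due to Peres, Schramm and Steif \cite{PSS}. It concerns the {\sl spherically symmetric} case, in which the number of children of $v$ and the probability $p_v$ depend only on the level $n$ of $v$. In this case we write $p_n$ and $\tau_n$ for $p_v$ and $\tau(v)$, let $W_n$ be the number of vertices of $T_n$ connected to $\rho$, and put $w_n:=\E W_n$. Assuming that the $p_n$ are bounded away from $0$ and $1$, Theorem 1.2 of \cite{PSS} says that $\NN$ is empty if $w_n/(n(\log n)^\alpha)\to\infty$ for some $\alpha>2$, and nonempty if $w_n\asymp n(\log n)^\alpha$ with $1<\alpha\le2$.

Our main theorem decides every spherically symmetric case. Define
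$$
r(s):=\sum_{n:\ \tau_n>s}\frac{1-p_n}{w_n}.
$$
By \eqref{e:lyons}, there is percolation at a fixed time if and only if $r(0)<\infty$.

\begin{theorem}\label{th:main}
Consider a spherically symmetric tree with arbitrary edge probabilities $p_n\in(0,1)$ and $r(0)<\infty$.

\smallskip\noindent
(i). If
\begin{equation}\label{e:test}
\int_2^\infty\frac{\sqrt{r(s)}}{s\sqrt{\log s}}\,ds<\infty,
\end{equation}
then a.s.\ $\NN=\emptyset$.

\smallskip\noindent
(ii). If the integral diverges, then a.s.\ $\NN$ has Hausdorff dimension $1$. Moreover, any given compact set of positive Hausdorff dimension a.s.\ meets $\NN$.
\end{theorem}

\noindent{\bf Remarks:}
(1). If $\sup_np_n<1$, then $\tau_n\asymp n$, and \eqref{e:test} is equivalent to the convergence of the series in the abstract.\\
(2). In that case, if $w_n\asymp n(\log n)^2(\log\log n)^\beta$, there are exceptional times exactly when $\beta\le2$. In particular, the criterion is not $\sum_n(\log n)/w_n<\infty$, which is the simplest guess consistent with \cite{PSS}.\\
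(3). Question 3 in \cite[Section 8]{PSS} asks whether the one-sided bound $w_n=O(n(\log n)^2)$ forces exceptional times. It does, since it gives $\sum_{k\ge n}1/w_k\ge c/\log n$.\\
(4). Condition \eqref{e:test} is the Dudley--Fernique condition \cite{Du,Fe} for continuity of the stationary Gaussian process with covariance $\sum_n(1-p_n)w_n^{-1}e^{-\tau_n|t|}$. This analogy motivates the result but is not used in the proof.

\medskip
We now drop the symmetry. A {\sl unit flow} is a probability measure $\mu$ on the infinite rays from $\rho$. We write $\mu(v)$ for the mass of the rays through $v$, and set
$$
\En_\mu(s):=\sum_{v:\ \tau(v)>s}R(v)\mu(v)^2 .
$$

\begin{theorem}\label{th:general}
Consider any tree with any edge probabilities $p_v\in(0,1)$.

\smallskip\noindent
(i). If some unit flow $\mu$ satisfies $\En_\mu(0)<\infty$ and
\begin{equation}\label{e:flow}
\int_2^\infty\frac{\sqrt{\En_\mu(s)}}{s\sqrt{\log s}}\,ds<\infty,
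\end{equation}
then a.s.\ $\NN=\emptyset$. Such a flow exists if the network with resistances $R(v)\phi(\tau(v))$ is transient for some nondecreasing $\phi\ge1$ with $\int_2^\infty ds/(s\phi(s))<\infty$.

\smallskip\noindent
(ii). If the network with resistances $R(v)\log(2+\tau(v))$ is recurrent, then the conclusions of Theorem \ref{th:main}(ii) hold.
\end{theorem}

\noindent{\bf Remark:}
In (i) one may take $\phi(s)\sim\log s\,(\log\log s)^{1+\eps}$ with $\eps>0$. One may not take $\eps=0$, as Theorem \ref{th:main} shows for $p_n=1/2$ and $w_n\asymp n(\log n\,\log\log n\,\log\log\log n)^2$.

\medskip
It is natural to expect that the flow condition in (i) is necessary on every tree. The next theorem shows that this is false. It also rules out every criterion which, like Lyons' criterion, sees $\pi$, $R$ and $\tau$ only up to constant factors, and it shows that the logarithm in (ii) is optimal.

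\begin{theorem}\label{th:example}
Let $\phi\ge1$ be nondecreasing with $\phi(s)/\log s\to\infty$. There is a tree with two systems $p,p'$ of edge probabilities, with values in $\{1/128,1/2\}$, such that $\pi\asymp\pi'$, $R\asymp R'$, $\tau\asymp\tau'$, and the following hold.

\smallskip\noindent
(i). Both systems percolate at a fixed time. A.s.\ $\NN=\emptyset$ under $p$, and a.s.\ $\NN\ne\emptyset$ under $p'$.

\smallskip\noindent
(ii). Under $p$, no unit flow of finite energy satisfies \eqref{e:flow}, and the network with resistances $R(v)\phi(\tau(v))$ is recurrent.
\end{theorem}

The same method locates the second transition studied in \cite{PSS}. Let $Z$ be the set of times in $[0,1]$ at which $\rho\con\infty$. When $w_n\asymp n^\theta$, Theorem 1.3 of \cite{PSS} says that $Z$ a.s.\ has finitely many components if $\theta>2$, and has infinitely many with positive probability if $1<\theta<2$.

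\begin{theorem}\label{th:comp}
Consider a spherically symmetric tree with $0<\inf_np_n\le\sup_np_n<1$. Suppose that for some $1<\theta\le\theta'$ and $C<\infty$,
\begin{equation}\label{e:reg}
C^{-1}(m/n)^\theta\le w_m/w_n\le C(m/n)^{\theta'}\qquad(1\le n\le m).
\end{equation}
Then $Z$ a.s.\ has finitely many connected components if and only if $\sum_nw_n/n^3=\infty$.
\end{theorem}

\noindent{\bf Remark:}
For $w_n\asymp n^2$ there are therefore finitely many components, so Question 1 in \cite[Section 8]{PSS} has a negative answer. Our contribution is the ``if'' direction. The converse follows from Theorem 5.2 of \cite{PSS}.

\medskip
Several ingredients come from earlier work. From \cite{PSS} we take the doubly exponential scales, the Baire category argument and inequality \eqref{e:pgf}, which is a form of their Lemma 5.1. Lemma \ref{l:entropy} combines Marton's coupling \cite{Ma} with the idea of chaining the relative entropy of a selected index, as in \cite{AAV}. The covariance estimate in Lemma \ref{l:density} is in the spirit of the revealment bound of \cite{SS}. Bundles of long parallel paths, used in Section \ref{s:example}, also appear in \cite[Section 2]{PSS}.

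\medskip\noindent{\bf Notation and conventions:}
We write $\asymp$ for equality up to positive constant factors, and $c,C$ for positive constants which may change from line to line. The subtree of descendants of $x$ is $T^x$. As in \cite{HPS,PSS}, an edge is open at the times when it switches, so the set of times at which a given vertex does not percolate is open. For measurability we refer to \cite{HPS}. For an interval $J$, the event $\{\NN\cap J=\emptyset\}$ is unaffected by any finite set of edges, so its probability is $0$ or $1$.

\medskip
Section \ref{s:lemmas} contains the lemmas behind the two halves of the test. Theorems \ref{th:main} and \ref{th:general} are proved in Section \ref{s:main}, Theorem \ref{th:example} in Section \ref{s:example}, and Theorem \ref{th:comp} in Section \ref{s:comp}. Section \ref{s:open} lists what remains open.

\section{Some lemmas}\label{s:lemmas}

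The first lemma says that choosing among few percolation configurations cannot destroy a flow of small energy. No independence between the configurations is assumed.

Let $E_0,E_1,\dots$ be a partition of the edges whose index is nondecreasing along every path from $\rho$. Let $\Theta$ be the probability of the event $\mathcal A$ that open edges of $E_0$ connect $\rho$ to $v^-$ for some $v\notin E_0$. Given a unit flow $\mu$ with $\En_\mu(0)<\infty$, put $m(v):=\mu(v)/\pi(v)$ and
$$
\mathcal H_k:=\sum_{v\in E_k}R(v)\mu(v)^2+\int\sup_{v\in\xi\cap E_k}m(v)\,d\mu(\xi),
$$
with $\sup\emptyset=0$.

\begin{lemma}\label{l:entropy}
Let $\omega^t$, $t\in I$, be random configurations, each having the law of ordinary percolation. Suppose that there are deterministic sets $I_k\subseteq I$ with $|I_k|\le N_k$ and $N_0=1$, such that every $\omega^t$ agrees on $E_0\cup\dots\cup E_k$ with $\omega^s$ for some $s\in I_k$. If
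$$
\sum_{k\ge1}\bigl(2\,\Theta\,\mathcal H_k\log N_k\bigr)^{1/2}\le\frac12,
$$
then
$$
\P(\rho\con\infty\text{ in every }\omega^t)\ge\frac1{4(1+\En_\mu(0))}.
$$
\end{lemma}

\begin{proof}
Fix $D$ and discard the edges beyond level $D$. It suffices to prove the bound with $T_D$ in place of $\infty$. Only finitely many configurations $\omega^t$ now need to be considered. Let $\zeta$ be the first of them in which $\rho$ is not connected to $T_D$, or simply the first one if there is no such configuration. We must bound from below the probability that $\rho\con T_D$ in $\zeta$.

Order the edges first by the index $k$ and then by level, so that each edge follows its ancestors. Let $q_v$ be the conditional probability that $\zeta(v)=1$ given the earlier coordinates of $\zeta$. Since $N_0=1$, the restriction of $\zeta$ to $E_0$ has the product law, and $q_v=p_v$ on $E_0$. By a union bound over $I_k$, the law of $\zeta$ on $E_0\cup\dots\cup E_k$ has density at most $N_k$ with respect to the product law. The same bound therefore holds conditionally on $\zeta|_{E_0}$. Write $\kl(q,p)$ for the relative entropy of Bernoulli$(q)$ with respect to Bernoulli$(p)$. The chain rule gives
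\begin{equation}\label{e:chain}
\E\Bigl[\sum_{v\in E_k}\kl(q_v,p_v)\Bigm|\zeta|_{E_0}\Bigr]\le\log N_k .
\end{equation}
For $q<p$ we have
$$
\kl(q,p)=\int_q^p\frac{x-q}{x(1-x)}\,dx\ge\frac{(p-q)^2}{2p(1-q)}.
$$
Hence $\delta_v:=(p_v-q_v)_+$ satisfies
\begin{equation}\label{e:delta}
\delta_v^2\le2p_v(1-p_v+\delta_v)\kl(q_v,p_v).
\end{equation}

Realize the law of $\zeta$ sequentially as $\zeta(v)=\One\{U_v\le q_v\}$, with independent uniform variables $U_v$, and put $\eta(v):=\One\{U_v\le q_v\wedge p_v\}$. Then $\eta$ lies below $\zeta$, and also below an ordinary percolation configuration. Let $J_v$ be the indicator that $\rho\con v$ in $\eta$, and set
$$
g(v):=\E J_v/\pi(v),\qquad\Delta(v):=g(v^-)-g(v).
$$
From $\E J_v=\E[J_{v^-}(p_v-\delta_v)]$ we get
\begin{equation}\label{e:Delta}
\pi(v)\Delta(v)=\E[J_{v^-}\delta_v].
\end{equation}
So $\Delta\ge0$, $\Delta=0$ on $E_0$, and the sum of $\Delta$ along any path from $\rho$ is at most $1$.

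Fix $k\ge1$. By \eqref{e:Delta}, \eqref{e:delta} and the Cauchy--Schwarz inequality,
\begin{multline*}
\Bigl(\sum_{v\in E_k}\mu(v)\Delta(v)\Bigr)^2
=\Bigl(\E\sum_{v\in E_k}m(v)J_{v^-}\delta_v\Bigr)^2\\
\le2\,\E\Bigl[\sum_{v\in E_k}J_{v^-}\kl(q_v,p_v)\Bigr]
\sum_{v\in E_k}m(v)^2\,\E\bigl[J_{v^-}p_v(1-p_v+\delta_v)\bigr].
\end{multline*}
If $J_{v^-}=1$ for some $v\in E_k$, then $\mathcal A$ occurs for $\zeta$. So by \eqref{e:chain} the first expectation is at most $\Theta\log N_k$. By $\E J_{v^-}\le\pi(v^-)$ and \eqref{e:Delta}, the last sum is at most
$$
\sum_{v\in E_k}R(v)\mu(v)^2+\int\sum_{v\in\xi\cap E_k}m(v)\Delta(v)\,d\mu(\xi)\le\mathcal H_k .
$$
Thus $M:=\sum_{v\in T_D}m(v)J_v$ satisfies
$$
\E M=\sum_{v\in T_D}\mu(v)g(v)=1-\sum_v\mu(v)\Delta(v)\ge\frac12 .
$$
On the other hand, $R(x)=1/\pi(x)-1/\pi(x^-)$, and $\eta$ lies below ordinary percolation. Writing $u\wedge v$ for the last common ancestor, we obtain
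$$
\E M^2\le\sum_{u,v\in T_D}\frac{\mu(u)\mu(v)}{\pi(u\wedge v)}\le1+\En_\mu(0).
$$
Now use $\P(M>0)\ge(\E M)^2/\E M^2$, and note that $M>0$ implies $\rho\con T_D$ in $\zeta$.
\end{proof}

We next apply this to the dynamics. For use in Section \ref{s:comp}, we allow the edge $v$ to be resampled at an arbitrary rate $\lambda_v>0$. The definitions of $\pi,R,\tau$ are unchanged.

\begin{lemma}\label{l:stable}
Let $1\le s_0<s_1<\cdots$ tend to $\infty$. Put $E_0:=\{\tau\le s_0\}$ and $E_k:=\{s_{k-1}<\tau\le s_k\}$, and define $\Theta$ as above. Let $1=N_0,N_1,\dots$ be integers, each dividing the next, and let $t_0>0$. Put $\ell_v:=\lambda_vt_0/N_k$ for $v\in E_k$. Suppose that $\ell_v\le1$ for all $v$, and that $\sum(1-p_v)\ell_v\le1$ along every path from $\rho$. If a unit flow $\mu$ of finite energy satisfies
\begin{equation}\label{e:small}
\sum_{k\ge1}\bigl(\Theta\,\En_\mu(s_{k-1}-1)\log N_k\bigr)^{1/2}\le\frac1{10},
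\end{equation}
then
$$
\P(\rho\con\infty\text{ throughout }[0,t_0])\ge\frac1{24(1+\En_\mu(0))}.
$$
\end{lemma}

\begin{proof}
For each $k$, divide $[0,t_0]$ into $N_k$ equal intervals. These partitions are nested. Declare $v\in E_k$ open in $\omega^t$ if it is open throughout the interval of the $k$th partition which contains $t$. Then $\omega^t\le\omega_t$, and $\omega^t$ is ordinary percolation with probabilities $\bar p_v=p_ve^{-(1-p_v)\ell_v}$. The hypotheses give $\bar\pi\ge\pi/3$ and $1-\bar p_v\le2(1-p_v)$. Therefore $\bar R\le6R$, $\bar m\le3m$ and $\bar\Theta\le\Theta$.

Let $v\in E_k$ with $k\ge1$, and let $u$ be its last ancestor with $\tau(u)\le s_{k-1}-1$. Then $\pi(v)/\pi(u)\le e^{\tau(u)-\tau(v)}\le1/2$, so
$$
\sum_{u<x\le v}R(x)\mu(x)\ge\mu(v)\Bigl(\frac1{\pi(v)}-\frac1{\pi(u)}\Bigr)\ge\frac{m(v)}2 .
$$
All these $x$ have $\tau(x)>s_{k-1}-1$. Integrating over rays gives
$$
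\int\sup_{\xi\cap E_k}m\,d\mu\le2\,\En_\mu(s_{k-1}-1),
$$
and hence $\bar{\mathcal H}_k\le12\,\En_\mu(s_{k-1}-1)$. Since $\sqrt{24}/10<1/2$, Lemma \ref{l:entropy} applies to $\bar p$ and gives the claim.
\end{proof}

We return to rate $1$ and turn to the existence of exceptional times. Call a function $f$ on the vertices a {\sl profile} if it has finite support, $f(\rho)=1$, and $0\le f(v)\le f(v^-)$ for all $v$. On the finite set of edges with $f(v^-)>0$, let $\Q$ be percolation with probabilities
$$
\tilde p_v:=p_vf(v)^2/f(v^-)^2 .
$$
For these edges define
$$
\chi_v:=\frac{(p_v-\tilde p_v)^2}{p_v(1-p_v)},\qquad Y_v:=\chi_v\One\{\rho\con v^-\}.
$$
Since $\Q(\rho\con v^-)=\pi(v^-)f(v^-)^2$,
\begin{equation}\label{e:cost}
\E_\Q Y_v=\frac{(f(v^-)^2-f(v)^2)^2}{R(v)f(v^-)^2}\le\frac{4(f(v^-)-f(v))^2}{R(v)} .
\end{equation}
Say that $f$ is {\sl $\eps$-cheap} if $\Q(G)\ge1-\eps$, where
$$
G:=\Bigl\{\sum_{v:\ \tau(v)\le s}Y_v\le\eps\log(2+s)\text{ for all }s\ge0\Bigr\}.
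$$

\begin{lemma}\label{l:density}
If $0<\eps<1$ and there is an $\eps$-cheap profile, then there is a function $L\ge0$ of finitely many edges such that
$$
\E L=1,\qquad\E[L;\rho\con\infty]\le\eps,\qquad
\E[L(\omega_0)L(\omega_t)]\le(4/t)^\eps\quad(0<t\le1).
$$
\end{lemma}

\begin{proof}
List the edges with $f(v^-)>0$ as $v_1,\dots,v_l$ in nondecreasing order of $\tau$. Each edge follows its ancestors. Let $A_i$ be the indicator that $\rho\con v_i^-$ and $\sum_{j\le i}Y_{v_j}\le\eps\log(2+\tau(v_i))$. It depends only on $v_1,\dots,v_{i-1}$. Put $L_0:=1$ and
$$
L_i:=L_{i-1}\Bigl(1-A_i\frac{(p_{v_i}-\tilde p_{v_i})(\omega(v_i)-p_{v_i})}{p_{v_i}(1-p_{v_i})}\Bigr),\qquad L:=L_l .
$$
When $A_i=1$, the bracket is the likelihood ratio of $\Q$ to $\P$ on the edge $v_i$. So $(L_i)$ is a nonnegative martingale with mean $1$.

On $G$ we have $A_i=\One\{\rho\con v_i^-\}$ for all $i$, so there $L$ is the likelihood ratio for the cluster of the root. As $G$ is determined by that cluster, $\E[L;G]=\Q(G)\ge1-\eps$. An infinite cluster of the root contains an edge with $f(v^-)>0=f(v)$, and then $L=0$ on $G$. Hence $\E[L;\rho\con\infty]\le\E[L;G^c]\le\eps$.

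The process $L_i^2/\prod_{j\le i}(1+A_j\chi_{v_j})$ is also a martingale with mean $1$. By considering the last $j\le i$ with $A_j=1$, we see that $\sum_{j\le i}A_j\chi_{v_j}\le\eps\log(2+\tau(v_i))$. Thus the increments $D_i:=L_i-L_{i-1}$ satisfy
\begin{equation}\label{e:L2}
1+\sum_{i:\ \tau(v_i)\le s}\E D_i^2\le(2+s)^\eps\qquad(s\ge0).
\end{equation}

We may write
$$
D_i=\One\{\rho\con v_i^-\}\,b_i\,(\omega(v_i)-p_{v_i}),
$$
where $b_i$ depends only on earlier edges which are not on the path to $v_i$. For $i\ne j$, the centered factor of the later edge is independent of everything else in $D_i(\omega_0)D_j(\omega_t)$, so this product has mean $0$. For $i=j$, the three factors involve disjoint sets of edges. An edge $u$ which is open at time $0$ is open at time $t\le1$ with probability
\begin{equation}\label{e:stay}
1-(1-p_u)(1-e^{-t})\le e^{-(1-p_u)t/2}.
\end{equation}
Also $\E[b_i(\omega_0)b_i(\omega_t)]\le\E b_i^2$, and the last factor has correlation $e^{-t}$. Therefore
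$$
\E[D_i(\omega_0)D_i(\omega_t)]\le e^{-t\tau(v_i)/2}\,\E D_i^2 .
$$
Since $e^{-t\tau/2}=\int_0^\infty\One\{\tau\le2x/t\}e^{-x}dx$, \eqref{e:L2} and Jensen's inequality yield
$$
\E[L(\omega_0)L(\omega_t)]\le\int_0^\infty(2+2x/t)^\eps e^{-x}\,dx\le(2+2/t)^\eps\le(4/t)^\eps .\qedhere
$$
\end{proof}

\begin{lemma}\label{l:hit}
If there is an $\eps$-cheap profile for every $\eps>0$, then the conclusions of Theorem \ref{th:main}(ii) hold.
\end{lemma}

\begin{proof}
Let $K$ be compact with positive dimension. By stationarity we may assume $K\subseteq[0,1]$. Frostman's lemma gives $\alpha>0$ and a probability measure $\nu$, with support $S\subseteq K$, such that $\iint|s-t|^{-\alpha}d\nu\,d\nu<\infty$. Let $J$ be an open interval with rational endpoints which meets $S$, and let $\nu_J$ be $\nu$ conditioned on $J$. With $L$ from Lemma \ref{l:density}, put
$$
X:=\int L(\omega_t)\,d\nu_J(t),\qquad
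X':=\int L(\omega_t)\One\{\rho\con\infty\text{ in }\omega_t\}\,d\nu_J(t).
$$
Then $\E X=1$, $\E X'\le\eps$ and $\E X^2\le\iint(4/|s-t|)^\eps d\nu_J\,d\nu_J$. The last bound tends to $1$ as $\eps\to0$, by dominated convergence. If $\rho$ percolates throughout $S\cap J$, then $X=X'$. So this event has probability at most
$$
\P(X\le1/2)+\P(X'\ge1/2)\le4\operatorname{Var}X+2\eps,
$$
and hence has probability $0$.

The same is true for every vertex $v$. Indeed, if $v$ percolates throughout $S\cap J$, then at each such time some vertex of the path from $\rho$ to $v$ percolates without using the edges of that path. The latter event is independent of those edges, and with positive probability they are all open throughout $[0,1]$. So the latter event has probability $0$.

Thus a.s., for every $v$, the times at which $v$ does not percolate form a relatively open dense subset of $S$. Baire's theorem gives $\NN\cap S\ne\emptyset$.

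Finally, let $K$ be a self-similar Cantor set whose Hausdorff and Minkowski dimensions equal $\alpha\in(0,1)$. By Fubini's theorem, a.s.\ $\NN$ meets $K+x$ for almost every $x$. So $\NN-K$ has positive Lebesgue measure. It is a Lipschitz image of $\NN\times K$, and the product inequality \cite[Chapter 8]{Mat} gives
$$
1\le\dim_H(\NN\times K)\le\dim_H\NN+\alpha .
$$
Let $\alpha\to0$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:general}}\label{s:main}

Let $\sigma_k:=2^{2^k}$. For a flow of finite energy, put $V_k:=\En_\mu(\sigma_k)-\En_\mu(\sigma_{k+1})$. The integral of $1/(s\sqrt{\log s})$ over $[\sigma_k,\sigma_{k+1}]$ is a constant times $2^{k/2}$. Also $\En_\mu$ is nonincreasing, and $V_k^{1/2}\le\En_\mu(\sigma_k)^{1/2}\le\sum_{j\ge k}V_j^{1/2}$. Hence
\begin{equation}\label{e:blocks}
\eqref{e:flow}\iff\sum_k\sqrt{2^k\En_\mu(\sigma_k)}<\infty\iff\sum_k\sqrt{2^kV_k}<\infty .
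\end{equation}
On a spherically symmetric tree, the uniform flow has $\En_\mu=r$. So Theorem \ref{th:main}(i) is a special case of Theorem \ref{th:general}(i).

\begin{proof}[Proof of Theorem \ref{th:general}(i)]
Fix $j\ge1$. Apply Lemma \ref{l:stable} with
$$
\lambda_v=1,\qquad s_k=\sigma_{j+k},\qquad N_k=s_k^2\ \ (k\ge1),\qquad t_0=1/(s_0+1).
$$
Along any path from $\rho$,
$$
\sum(1-p_v)\ell_v\le t_0\Bigl(s_0+\sum_{k\ge1}s_k/N_k\Bigr)\le1 .
$$
Since $s_{k-1}-1\ge\sigma_{j+k-2}$ and $\log N_k\le2^{j+k+1}$, the left side of \eqref{e:small} is at most $\sum_{i\ge j-1}(8\cdot2^i\En_\mu(\sigma_i))^{1/2}$. By \eqref{e:blocks}, this is less than $1/10$ for large $j$. So $\NN\cap[0,t_0]=\emptyset$ with positive probability, hence a.s. By stationarity, a.s.\ $\NN=\emptyset$.

If the network $R\,\phi(\tau)$ is transient, it carries a unit flow of finite energy. This flow has $\En_\mu(0)<\infty$ and $\sum_k\phi(\sigma_k)V_k<\infty$. Moreover $2^k/\phi(\sigma_k)\le C\int_{\sigma_{k-1}}^{\sigma_k}ds/(s\phi(s))$ is summable. By Cauchy--Schwarz, the last series in \eqref{e:blocks} converges.
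\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $a_n:=(1-p_n)/w_n$. For the uniform flow, $V_k$ is the sum of $a_n$ over the levels with $\sigma_k<\tau_n\le\sigma_{k+1}$. By \eqref{e:blocks}, $\sum_k\sqrt{2^kV_k}=\infty$. Put $g_n:=0$ if $\tau_n\le2$, and
$$
g_n:=g_{n-1}+a_n\sqrt{2^k/V_k}\qquad\text{if }\sigma_k<\tau_n\le\sigma_{k+1}.
$$
The $k$th block of levels increases $g$ by $\sqrt{2^kV_k}$, so $g_n\to\infty$. On the other hand,
\begin{equation}\label{e:gen}
\sum_{n:\ \tau_n\le s}\frac{(g_n-g_{n-1})^2}{a_n}\le\sum_{k:\ \sigma_k<s}2^k\le3\log(2+s).
\end{equation}
For $\kappa\in(0,1)$, define a profile by $f(v):=(1-\kappa g_n)_+$ for $v\in T_n$.

Under $\Q$, the ratio $W_n/\E_\Q W_n$ is a nonnegative martingale with mean $1$, over the levels where $f>0$. With $\Q$-probability at least $1-\kappa$, it never exceeds $1/\kappa$. The sum $\sum_{v\in T_n}Y_v$ is a deterministic multiple of $W_{n-1}$, and $\sum_{v\in T_n}1/R(v)=1/a_n$. So on this event, \eqref{e:cost} gives for every $n$
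$$
\sum_{v\in T_n}Y_v\le\frac1\kappa\,\E_\Q\sum_{v\in T_n}Y_v\le4\kappa\,\frac{(g_n-g_{n-1})^2}{a_n}.
$$
By \eqref{e:gen}, $f$ is $12\kappa$-cheap. As $\kappa$ is arbitrary, Lemma \ref{l:hit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}(ii)]
In the network $R\log(2+\tau)$, let $f$ be the voltage which equals $1$ at $\rho$ and $0$ from level $n$ on. This is a profile. By recurrence, for large $n$ its Dirichlet energy is at most $\eps^2/4$. By \eqref{e:cost}, the variable $\sum_vY_v/\log(2+\tau(v))$ then has $\Q$-mean at most $\eps^2$. So with $\Q$-probability at least $1-\eps$ it is at most $\eps$, and in that case $G$ occurs. Thus $f$ is $\eps$-cheap, and Lemma \ref{l:hit} applies.
\end{proof}

\section{An example}\label{s:example}

For $n\ge5$, let $H(n)$ be the following finite tree. From its top vertex issue $K:=\lceil8\cdot2^n\log n\rceil$ disjoint paths of length $n$. The far end of each path has $128$ children, which are the leaves. Under $p$, the edges to the leaves have probability $1/128$. Under $p'$, the first edge of each path has probability $1/128$. In both systems, all other edges have probability $1/2$. Call $H(n)$ {\sl blocked} when none of its $K$ paths is open.

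\begin{lemma}\label{l:gadget}
(i). Under $p$, with probability at least $1-1/n$, the top is connected to the set of leaves at all times in $[0,1]$.

\smallskip\noindent
(ii). Under $p'$, with probability at least $1-n^{-1/16}$, the top is connected to a leaf at time $0$.

\smallskip\noindent
(iii). Under $p'$, for each interval $J\subseteq[0,1]$ of positive length, the probability that $H(n)$ is blocked at some time in the interior of $J$ tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
(i). Fix an interval of length $1/n$. A given path, together with some edge from its end to a leaf, is open throughout this interval with probability at least
$$
2^{-n}e^{-1/2}(1-e^{-1})e^{-1/n}\ge2^{-n}/4 .
$$
This fails for all $K$ paths with probability at most $n^{-2}$. Sum over $n$ intervals.

(ii). A path is open with probability $y:=2^{-n}/64$. The probability of failure is at most $e^{-Ky/2}\le n^{-1/16}$.

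(iii). By \eqref{e:stay}, a path is open at both times $0$ and $t\le1$ with probability $y_t\le ye^{-nt/4}$. Since $Ky\sim\frac18\log n$, for large $n$ we have
$$
\frac{\P(\text{blocked at times $0$ and $t$})}{\P(\text{blocked at time }0)^2}
=\Bigl(\frac{1-2y+y_t}{(1-y)^2}\Bigr)^K\le\exp\bigl(\tfrac12e^{-nt/4}\log n\bigr).
$$
This is always at most $n^{1/2}$, and it is $1+o(1)$ uniformly for $t\ge n^{-3/4}$. So the amount of time $X$ in $J$ during which $H(n)$ is blocked satisfies $\E X^2/(\E X)^2\to1$, and $\P(X>0)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Start with a copy of $H(n_1)$. At step $j\ge2$, attach a copy of $H(n_j)$ by its top to a leaf that has been waiting longest. Every leaf eventually receives a copy, and every infinite ray crosses infinitely many copies. In the resulting tree $\pi/\pi'\in\{1,64\}$, and the numbers $1-p_v$, $1-p'_v$ lie in $[1/2,1]$. This gives the stated comparisons.

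We choose the $n_j$ inductively, so large that
$$
n_j^{-1/16}\le2^{-j-1}\qquad\text{and}\qquad\log n_j\le2^{-j}\phi(n_j/2),
$$
and subject to one more requirement. Enumerate the closed intervals of positive length with rational endpoints. Put $J_0:=[0,1]$. If $J_{j-1}$ is defined, let $J_j$ be the first such interval inside $J_{j-1}$ throughout which the $j$th copy is blocked under $p'$, if there is one. The set of blocked times is open, and $J_{j-1}$ is independent of the $j$th copy. By Lemma \ref{l:gadget}(iii) and dominated convergence, we can take $n_j$ so large that
$$
\P(J_{j-1}\text{ is defined and }J_j\text{ is not})\le2^{-j-1}.
$$

Under $p$, with probability at least $1/2$, the event of Lemma \ref{l:gadget}(i) holds for every copy. The root then percolates throughout $[0,1]$, so a.s.\ $\NN=\emptyset$. Under $p'$, Lemma \ref{l:gadget}(ii) gives percolation at a fixed time in the same way. Also, with probability at least $1/2$, all the $J_j$ are defined. At a time in $\bigcap_jJ_j$ every copy is blocked, so there is no infinite cluster. The zero-one law completes the proof of (i).

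A flow of finite energy satisfying \eqref{e:flow} for $p$ would also satisfy it for $p'$, because $\En'_\mu(s)\le C\En_\mu(s/2)$. This would contradict Theorem \ref{th:general}(i).

Finally, under $p$, the last edges of the paths in the $j$th copy have $R\ge2^{n_j-1}$ and $\tau\ge n_j/2$. In the network $R\,\phi(\tau)$, their total conductance is at most $18\cdot2^{-j}$. For each $i$, the union of these sets of edges over $j\ge i$ separates $\rho$ from $\infty$. So there are cutsets of arbitrarily small total conductance, and the network is recurrent.
\end{proof}

\section{Proof of Theorem \ref{th:comp}}\label{s:comp}

Throughout this section we assume the hypotheses of the theorem, and constants may depend on the tree and on $(p_n)$.

The plan is to show that for some random $n$, the root never reaches level $n$ during $[0,1]$ without reaching $\infty$. We estimate the probability of this happening on each dyadic scale, and then average over scales. To make different scales nearly orthogonal, we use a faster process. In the {\sl $n$-dynamics}, the edges at level $m$ are resampled at rate
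$$
\lambda^{(n)}_m:=\max(m/n,\,n/m)^{1/2}.
$$

\begin{proposition}\label{p:key}
There are $c_0>0$ and $C<\infty$ such that for every $n\ge1$, in the $n$-dynamics,
$$
\P\bigl(\exists t\in[0,c_0/n]:\ \rho\con T_n\text{ and }\rho\not\con\infty\text{ at time }t\bigr)\le Cn/w_n .
$$
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{th:comp}]
Consider a stationary reversible Markov chain on a finite set, with generator $\mathcal L$ and Dirichlet form $\DD$. Let $H$ be the hitting time of a set $B$. We use the standard inequalities
\begin{equation}\label{e:cap}
e^{-1}\P(H\le t)\le\min\{\|h\|_2^2+t\DD(h,h):\ h=1\text{ on }B\}\le2\,\P(H\le t).
\end{equation}
To verify them, note that $h(x):=\E_xe^{-H/t}$ satisfies $h=t\mathcal Lh$ off $B$, so it is the minimizer. The minimum is
$$
\langle h,h-t\mathcal Lh\rangle=\langle1,h-t\mathcal Lh\rangle=\E e^{-H/t}.
$$
By stationarity, this lies between $e^{-1}\P(H\le t)$ and $\sum_{i\ge0}e^{-i}\P(H\le t)$.

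Suppose that $\sum w_n/n^3=\infty$. Put $u_j:=w_{2^j}/4^j$ and $U_l:=\sum_{j=1}^lu_j$. By \eqref{e:reg}, $U_l\to\infty$. Fix $l$ and $D>2^l$, and work with the first $D$ levels. Let $\DD_m$ be the contribution of level $m$ to the Dirichlet form of the ordinary dynamics. The $n$-dynamics then has Dirichlet form $\sum_m\lambda^{(n)}_m\DD_m$.

Let $B_j:=\{W_{2^j}>0,\ W_D=0\}$. By Proposition \ref{p:key} and \eqref{e:cap}, for $j\le l$ there is a function $h_j$, equal to $1$ on $B_j$, with
$$
2^j\|h_j\|_2^2+\sum_m\lambda^{(2^j)}_m\DD_m(h_j,h_j)\le C/u_j .
$$
Both $2^i2^j$ and $\lambda_m^{(2^i)}\lambda_m^{(2^j)}$ are at least $2^{|i-j|/2}$. Writing $\DD=\sum_m\DD_m$, Cauchy--Schwarz gives
$$
\bigl|\langle h_i,h_j\rangle+\DD(h_i,h_j)\bigr|\le C\,2^{-|i-j|/4}(u_iu_j)^{-1/2}.
$$
The sets $B_j$ decrease, so $h:=U_l^{-1}\sum_{j\le l}u_jh_j$ equals $1$ on $B_l$. Moreover,
$$
\|h\|_2^2+\DD(h,h)\le\frac C{U_l^2}\sum_{i,j\le l}2^{-|i-j|/4}\sqrt{u_iu_j}\le\frac C{U_l}.
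$$
By \eqref{e:cap}, the ordinary dynamics visits $B_l$ during $[0,1]$ with probability at most $C/U_l$. Let $D\to\infty$ and then $l\to\infty$. We find that a.s.\ there is an $l$ for which $Z$ equals the set of times in $[0,1]$ at which $\rho\con T_{2^l}$. This set depends on finitely many edges, so it has finitely many components.

Now suppose that $\sum w_n/n^3<\infty$, and put $r_n:=\sum_{k\ge n}1/w_k$. Theorem 5.2 of \cite{PSS} assumes that the $p_n$ are bounded away from $0$ and $1$, the degrees are bounded, $r_1<\infty$, and
$$
\sum_{m\le n}\frac1m\le C\sum_{m\le n}r_m,\qquad
\sum_n\frac1{(w_nr_{n+1})^2}<\infty,\qquad
\sum_n\frac1{(n+1)w_nr_n^2}<\infty .
$$
It concludes that with positive probability there are infinitely many times in $[0,1]$ at which an edge pivotal for $\{\rho\con\infty\}$ switches. Each such time is an endpoint of a component of $Z$.

By \eqref{e:reg}, the degrees are bounded and $r_n\asymp n/w_n$. So the two series are comparable to $\sum n^{-2}$ and $\sum w_n/n^3$, and both converge. Convergence of the latter, together with \eqref{e:reg}, also gives $w_n\le Cn^2$. Hence $r_m\ge c/m$, and all the hypotheses hold.
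\end{proof}

For the proposition we need one more lemma.

\begin{lemma}\label{l:gamma}
There are $c_0,c>0$ such that for all $n\ge1$ and $x\in T_n$, in the $n$-dynamics,
$$
\gamma:=\P\bigl(x\con\infty\text{ in $T^x$ throughout }[0,c_0/n]\bigr)\ge c/n .
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:stable} to $T^x$ with the uniform flow, $s_k:=2^kAn$ and $N_k:=4^k$, where $A\ge2$ is a constant to be chosen. At depth $i$ in $T^x$ we have $bi\le\tau\le i$, where $b:=1-\sup_jp_j$. By \eqref{e:reg},
$$
\En_\mu(s)\le\sum_{i>s}\frac{w_n}{w_{n+i}}\le Cn(1+s/n)^{1-\theta}.
$$
Also by \eqref{e:reg}, the resistance from $x$ to depth $n$ in $T^x$ is at least $cn$. The parent of every edge outside $E_0$ has depth at least $n$, so \eqref{e:lyons} gives $\Theta\le C/n$. The left side of \eqref{e:small} is therefore at most
$$
C\sum_{k\ge1}\bigl(k\,(2^{k-1}A)^{1-\theta}\bigr)^{1/2}.
$$
Fix $A$, independent of $n$, so that this is at most $1/10$.

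The rates in $E_k$ are at most $(1+2^kA/b)^{1/2}$. With $t_0=c_0/n$, both $\ell_v$ and the sum of $(1-p_v)\ell_v$ along any path are at most
$$
c_0A\sum_{k\ge0}2^{-k}(1+2^kA/b)^{1/2},
$$
which is at most $1$ for small $c_0$. Lemma \ref{l:stable} now gives $\gamma\ge1/(24(1+Cn))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $\Gamma$ be the set of $x\in T_n$ for which the event in Lemma \ref{l:gamma} occurs. It contains each vertex independently with probability $\gamma$, and it is independent of the evolution of the first $n$ levels. Let $S$ be the set of vertices of $T_n$ connected to $\rho$ in a given configuration, and put
$$
\mathcal B:=\{S\ne\emptyset,\ S\cap\Gamma=\emptyset\}.
$$
It suffices to bound the probability that $\mathcal B$ holds at some time in $[0,c_0/n]$. We do so by counting the changes of $\One_{\mathcal B}$.

For $m\le n$, let $F_{m,n}$ be the generating function of the number of vertices at level $n$ that a given vertex at level $m$ reaches within its subtree. Its mean is $w_n/w_m$. Each such function $F$ satisfies
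\begin{equation}\label{e:pgf}
F'(z)F'(1)\le\Bigl(\frac{1-F(z)}{1-z}\Bigr)^2\qquad(0\le z<1).
\end{equation}
Indeed, for a single generation $F(z)=a^d$ with $a=1-p(1-z)$. Then \eqref{e:pgf} reads $d^2a^{d-1}\le(1+a+\dots+a^{d-1})^2$, which is the inequality of arithmetic and geometric means. The inequality is preserved under composition.

Fix $1\le m\le n$. Put $x:=F_{m,n}(0)$ and $y:=F_{m,n}(1-\gamma)$. These are the probabilities that a vertex at level $m$ fails to reach $T_n$ and $\Gamma$, respectively, within its subtree. By \eqref{e:pgf}, the derivative of $1/(1-F_{m,n}(z))$ is at most $w_m/(w_n(1-z)^2)$. Integrating over $[0,1-\gamma]$ gives
\begin{equation}\label{e:xy}
\int_x^y\frac{dz}{w_m(1-z)^2}=\frac1{w_m}\Bigl(\frac1{1-y}-\frac1{1-x}\Bigr)\le\frac1{\gamma w_n}.
\end{equation}
Now let $F:=F_{0,m}$. By \eqref{e:pgf} and the monotonicity of $F''$,
$$
F'(z)\le\frac1{w_m(1-z)^2},\qquad
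(1-z)F''(z)\le2F'\Bigl(\frac{1+z}2\Bigr)\le\frac8{w_m(1-z)^2}.
$$
In particular, \eqref{e:xy} gives $\P(\mathcal B)=F(y)-F(x)\le1/(\gamma w_n)$.

Closing an open edge at level $m$ can change $\One_{\mathcal B}$ in two ways, and in each case at most one edge at that level can do so. First, $\mathcal B$ may hold and the closing may make $S$ empty. This has probability at most $\P(\mathcal B)$. Second, exactly one of the $W_m$ vertices at level $m$ in the cluster of $\rho$ may reach $\Gamma$ within its subtree, while another reaches $T_n$ within its subtree. This has probability
$$
(1-y)\bigl(F'(y)-F'(x)\bigr)\le\int_x^y(1-z)F''(z)\,dz\le\frac8{\gamma w_n}.
$$
By reversibility, changes caused by openings are as frequent as changes caused by closings. The expected number of changes during $[0,c_0/n]$ is thus at most
$$
2\,\frac{c_0}n\sum_{m=1}^n\Bigl(\frac nm\Bigr)^{1/2}\frac9{\gamma w_n}\le\frac{36c_0}{\gamma w_n}.
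$$
Add $\P(\mathcal B)$ and use $\gamma\ge c/n$.
\end{proof}

\section{Some open questions}\label{s:open}

\begin{enumerate}
\item We have not found an exact criterion for arbitrary trees. By Theorem \ref{th:example}, such a criterion has to be sensitive to constant factors. Is there a usable one? Our example has unbounded degrees, and one may ask whether the same sensitivity occurs with bounded degrees and edge probabilities bounded away from $0$ and $1$.

\item When \eqref{e:test} fails, which compact sets of Hausdorff dimension zero meet $\NN$?

\item What replaces the condition $\sum w_n/n^3=\infty$ in Theorem \ref{th:comp} when \eqref{e:reg} is dropped?
\end{enumerate}

\end{document}
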